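# Optimal Quantum Bagging with Unsupervised Base Learners for Label-Corrupted Datasets

Claude

*Autonomous unpublished manuscript*

## Abstract

Rathi and Kumar proposed quantum bagging with clustering-based learners and supported its resilience to label noise by simulations. We give an algorithm of this kind that is optimal for nonparametric binary classification under random and adversarial label corruption. Up to constant factors, it needs the fewest examples, tolerates the most corruption and makes the fewest QRAM queries of any quantum algorithm. If the target accuracy calls for $k$ clusters and $n$ classical examples, it makes $O(\sqrt{kn})$ queries, whereas classical algorithms and the earlier quantum bootstrap need $\Omega(n)$. We also determine the optimal cost of bagging for every limit $D$ on the queries made by one base learner. This cost has a plateau: without a margin assumption, quantum bagging gains only a constant factor until $D$ exceeds $k$.

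## 1 Introduction

Bagging [1] combines learners trained on bootstrap samples. It is attractive for quantum hardware because many short circuits are easier to run than one long circuit. It is therefore important to know how much advantage short circuits retain, especially when labels are unreliable.

Schuld and Petruccione [2] and Macaluso et al. [3] constructed ensembles in superposition, and Tolotti et al. [4] compared ensemble schemes empirically. Rathi and Kumar [5] introduced Quantum Bootstrapped Bagging (QBB), in which each learner clusters a subsample and labels the clusters by majority. They report good accuracy at 5% label noise, but prove neither a risk bound nor a quantum advantage.

Audibert and Tsybakov [6] determined classical rates under smoothness and margin conditions, and Reeve and Kabán [7] treated label noise. Györfi and Weiss [8] analysed majority voting in Voronoi cells. In quantum PAC learning, neither copies of quantum examples [9] nor forward-only state preparation [10] improves the worst-case classical rates. Salmon et al. [11] obtained a quadratic improvement in the accuracy dependence using inverse access, but for noiseless labels.

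Van Apeldoorn [12] and Cornelissen et al. [13] estimate many means simultaneously. Their algorithms can label clusters, but they use long circuits, lose logarithmic factors and do not exploit a classification margin. Tradeoffs between depth and queries are known for a single amplitude [14–16], where the speedup grows linearly with depth.

We determine the optimal cost of the whole learning problem, at every depth and without logarithmic losses.

**Technical Overview.** Section 2 defines the model. Its parameters are a dimension $d$, a margin exponent $\alpha$, the training-set size $N$, a random flip probability $(1-\gamma)/2$ and an adversarial flip fraction $\eta$. For $0<t\le 1/50$, put

$$
\varepsilon=t^{1+\alpha},\qquad m=t^\alpha,\qquad k=t^{-d},\qquad n=\frac{k}{\gamma^2t^2m}.
$$

Up to constants, $\varepsilon$ is the target excess risk, $k$ is the number of clusters, and $m$ bounds the mass of the region that is hard to classify. Define

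$$
G(D)=\min\{D,m^{-1/2}\}+\frac Dk,\qquad Q^\star(D)=\sqrt{kn}+\frac{n}{G(D)}.
$$

A $(Q,D)$-ensemble makes at most $Q$ queries in total and at most $D$ per base learner.

**Theorem 1.** *There are constants $c,C>0$, depending only on the distribution class, such that the following hold for every integer $D\ge1$.*

*(a) If $N\ge n$ and $\eta\le\gamma\varepsilon$, then Algorithm 1 is a $(CQ^\star(D),D)$-ensemble with risk at most $C\varepsilon$.*

*(b) If $N\le cn$, or $\eta\ge\gamma\varepsilon$, or $Q\le c\sqrt{kn}$, then every $Q$-query quantum algorithm has risk at least $\varepsilon/16$.*

*(c) If $Q\le cn/G(D)$, then every $(Q,D)$-ensemble has risk at least $\varepsilon/16$.*

*(d) If $Q\le cn$, then every classical or nonadaptive quantum algorithm with $Q$ queries has risk at least $\varepsilon/16$.*

Solving (a) and (b) for $t$, the minimax risk of $Q$-query quantum algorithms is of order

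$$
\min\Big\{1,\ \frac\eta\gamma+(\gamma^2N)^{-\frac{1+\alpha}{2+\alpha+d}}+(\gamma Q)^{-\frac{1+\alpha}{1+\alpha/2+d}}\Big\}. \tag{1}
$$

The algorithm clusters without using labels. Committees of quantum learners then vote on the clusters. A cluster is settled when the committees agree, and later learners amplify only the unsettled clusters. The lower bounds rest on an inequality limiting the information that one circuit can gain about all clusters together.

Section 2 gives the preliminaries. Section 3 presents the algorithm and proves (a). Section 4 proves (b)–(d) and compares the results with earlier methods. Section 5 concludes.

## 2 Preliminaries

**Distributions.** Fix $d>0$, $\alpha\ge0$ and $C_0\ge1$. Implicit constants depend only on these numbers. Let $\mathcal X$ be a countable metric space containing two points at distance at least 4. For $0<r\le1$, assume that its largest $r$-separated subset has size between $r^{-d}/C_0$ and $C_0r^{-d}$.

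A clean example $(X,Y)\in\mathcal X\times\{\pm1\}$ has unknown marginal $\mu$ and regression function $f(x)=\mathbb E[Y\mid X=x]$. We assume that $f$ is 1-Lipschitz and that

$$
\mu\{|f|\le u\}\le C_0u^\alpha\qquad(u>0).
$$

This margin condition is vacuous for $\alpha=0$. The setting includes $\beta$-Hölder functions, $\beta\le1$, on the dyadic points of $[0,1]^p$: use a multiple of $\|x-x'\|_\infty^\beta$ as the metric, so that $d=p/\beta$.

The excess error of a classifier $h$ over the Bayes classifier is $\mathcal E(h)=\frac12\int(|f|-hf)\,d\mu$. We set $\operatorname{sign}0=1$.

**Label Corruption.** Draw $N$ independent examples, with $N$ even. Flip each label independently with probability $(1-\gamma)/2$, where $0<\gamma\le1$. An adversary then inspects the data and changes at most $\eta N$ labels. Call the result $\mathcal S$, and its halves $\mathcal S_1,\mathcal S_2$.

The *risk* of an algorithm is the supremum of $\mathbb E\,\mathcal E(h)$ over admissible distributions and adversaries. The numerical parameters are known to the algorithm.

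**Quantum Memory Access.** As in [5], a table $z$ of classical examples is read by the query $|i,b\rangle\mapsto|i,b\oplus z_i\rangle$. We count queries after the table has been loaded, and gates are noiseless. A general algorithm queries $\mathcal S$ directly. It is *nonadaptive* if all its queries form one parallel layer.

**Ensembles.** A *bag* is a table of examples drawn with replacement from $\mathcal S$, $\mathcal S_1$ or $\mathcal S_2$, without their original addresses. It may have any size. A *base learner* is an arbitrary circuit that queries its own fresh bag and is then measured. An ensemble may choose each learner using all previous outcomes, and may aggregate the outcomes arbitrarily. A general algorithm can simulate an ensemble with the same number of queries.

**Fixed-Point Amplification.** Suppose that a fraction $p>0$ of a table satisfies a known predicate. For odd $L$, the procedure of Yoder, Low and Chuang [17] prepares and loads a superposition of entries using $L$ queries. The marked entries are equally likely, and their total probability is

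$$
\lambda p=1-\tfrac14\mathrm T_L\big(x_0\sqrt{1-p}\big)^2,\qquad x_0=\cosh(L^{-1}\operatorname{arccosh}2).
$$

Here $\mathrm T_L$ is the Chebyshev polynomial, and the equation defines the gain $\lambda$. We have

$$
\lambda p\ge\tfrac38\min\{1,L^2p\},\qquad \lambda^{-1}\le3(p+L^{-2}). \tag{2}
$$

Indeed, put $x=x_0\sqrt{1-p}$. If $x\le1$, then $\lambda p\ge3/4$. Otherwise, convexity of $\mathrm T_L^2$ on $[1,x_0]$ gives $\lambda p\ge\frac34(x_0-x)/(x_0-1)$, where $x_0-x\ge p/2$ and $x_0-1\le L^{-2}$.

Write $L(u)$ for the largest odd integer not exceeding $\min\{D,u^{-1/2}\}$.

**Hamiltonian Simulation.** Suppose that a unitary has a Hermitian matrix $A$ as its block on zero ancillas. The construction in [18, Theorem 58] uses that unitary and its inverse $O(T+\log(1/\delta))$ times to produce a block $\chi(A)$. The polynomial $\chi$ is independent of $A$ and has degree $O(T+\log(1/\delta))$. On $[-1,1]$ it satisfies $|\chi|\le1$ and $|\chi(x)-e^{\mathrm iTx}|\le\delta$.

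**Hellinger Distance.** We use $H^2(P,P')=1-\sum_z\sqrt{P(z)P'(z)}$. This quantity is subadditive over products, and the total variation distance is at most $\sqrt2H$.

## 3 Quantum Unanimity Bagging Algorithm

Put $K=\lfloor C_0k\rfloor$ and $I=\lfloor\log_2(1/t)\rfloor$. For $0\le i\le I$, let

$$
t_i=2^it,\qquad m_i=t_i^\alpha,\qquad R_i=1+\lceil(2+\alpha)i\rceil,\qquad \zeta_i=\frac{\gamma t_i}{2^{\alpha+4}R_i}.
$$

**Algorithm 1: Quantum Unanimity Bagging**

1. Start with one arbitrary centre. Call a point *uncovered* if its distance from every centre exceeds $t$.
2. Repeat $\lceil6K/(\varepsilon L(\varepsilon)^2)\rceil$ times: amplify the uncovered points of $\mathcal S_1$ with $L(\varepsilon)$ queries and measure. If the observed point is uncovered, make it a centre.
3. Form the Voronoi cells $A_j$ of the centres. Let $J_I$ contain all their indices.
4. For $i=I,\dots,0$:
   - Run $R_i$ independent committees from Lemma 4 on $\mathcal S_2$, with parameters $(J_i,m_i,\zeta_i)$.
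   - Assign the common vote to each cell on which they agree.
   - Let $J_{i-1}$ index the remaining cells.
5. Classify a test point by the label of its cell.

Since $R_0=1$, every cell receives a label. Concentrating effort on undecided regions is an idea from active learning [19]. Here amplification replaces the freedom to choose where to sample.

### 3.1 Mathematical Analysis of the Algorithm

Assume that $N\ge n$ and $\eta\le\gamma\varepsilon$. We analyse learners that query the relevant half of $\mathcal S$ directly. Their outcome laws depend only on the frequencies of the examples in the table, and do so uniformly continuously. Replacing each table by a sufficiently large bag therefore changes the risk by at most $\varepsilon$, at the same query cost.

Define

$$
\mu_j=\mu(A_j),\qquad w_j=\int_{A_j}f\,d\mu,\qquad \Lambda=\sum_j\Big(\int_{A_j}|f|\,d\mu-|w_j|\Big).
$$

**Lemma 2 (Clustering).** *There are at most $K$ cells, and $\mathbb E\Lambda=O(\varepsilon)$.*

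*Proof.* The centres are $t$-separated, so there are at most $K$. While more than an $\varepsilon$ fraction of $\mathcal S_1$ is uncovered, each trial adds a centre with probability at least $\frac38L(\varepsilon)^2\varepsilon$. By Chernoff's bound, the final uncovered fraction exceeds $\varepsilon$ with probability at most $e^{-K/4}=O(\varepsilon)$.

Fix a partition of $\mathcal X$ into at most $K$ sets $U$ of diameter at most $2t$. Call a point *far* if its distance from every centre exceeds $3t$. A part containing a far point is entirely uncovered. Hence, for the empirical marginal $\hat\mu$ of $\mathcal S_1$,

$$
\mu(\text{far})\le2\hat\mu(\text{uncovered})+\sum_U(\mu(U)-2\hat\mu(U))_+.
$$

Since $(a-2b)_+\le(a-b)^2/a$ for $a>0$, the sum has expectation at most $2K/N=O(\varepsilon)$.

If $x$ is not far and $f$ has different signs at $x$ and at its centre, then $|f(x)|\le3t$. Thus $\Lambda\le2\mu(\text{far})+2C_0(3t)^{1+\alpha}$. ∎

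Let $p_j$ be the fraction of $\mathcal S_2$ in $A_j$. Let $v_j$ be the sum of the corrupted labels of those examples, divided by $N/2$. Write

$$
p(J)=\sum_{j\in J}p_j,\qquad W(J)=\gamma^{-1}\sum_{j\in J}|v_j|.
$$

**Lemma 3 (Corruption).** *There is a random variable $\Delta\ge0$ with $\mathbb E\Delta=O(\varepsilon)$ such that, simultaneously for all $J$, all $0<u\le1$ and all classifiers $h$ taking a constant value $h_j$ on each $A_j$,*

$$
u\,p(J)\le2C_0u^{1+\alpha}+4W(J)+\Delta, \tag{3}
$$

$$
\mathcal E(h)\le2W(\{j:h_jv_j<0\})+\Delta. \tag{4}
$$

*Proof.* The margin condition gives

$$
u\sum_{j\in J}\mu_j\le C_0u^{1+\alpha}+\Lambda+\sum_{j\in J}|w_j|. \tag{5}
$$

Put $s_j=\operatorname{sign}w_j$ and

$$
Z_1=\sum_j(|w_j|-2s_jv_j/\gamma)_+,\qquad Z_2=\sum_j(p_j-2\mu_j)_+,\qquad \Delta=2\Lambda+2Z_1+Z_2.
$$

Inequality (3) follows from (5). Inequality (4) follows from $\mathcal E(h)=\Lambda/2+\sum_{j:h_j\ne s_j}|w_j|$.

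Condition on the cells. They are independent of the second half as it stood before the adversary acted. The bound $(p_j-2\mu_j)_+\le(p_j-\mu_j)^2/\mu_j$ gives $\mathbb EZ_2\le2K/N$. Cells of mass zero contribute nothing.

The adversary changes $Z_1$ by at most $8\eta/\gamma\le8\varepsilon$. Before it acts, $s_jv_j/\gamma$ has mean $|w_j|$ and variance at most $\beta\mu_j$, where $\beta=2/(\gamma^2N)$. The $j$th term of $Z_1$ then has expectation at most

$$
\min\{\beta\mu_j/|w_j|,\ 2\sqrt{\beta\mu_j}\}.
$$

This is at most $\beta/t$ outside $J'=\{j:|w_j|<t\mu_j\}$, and at most $\beta/t+t\mu_j$ inside $J'$. Taking $u=2t$ in (5) gives $t\sum_{J'}\mu_j\le C_0(2t)^{1+\alpha}+\Lambda$. Finally, $K\beta/t=O(\varepsilon)$, and Lemma 2 completes the proof. ∎

For $u>0$, put $g(u)=\min\{Du,\sqrt u\}+Du/k$. This function is increasing, and $g(m)=mG(D)$.

**Lemma 4 (Committee).** *Given $J$ and $m',\zeta\in(0,1]$, a committee of learners with at most $D$ queries each can produce votes $h_j$, $j\in J$, whose error probabilities $\pi_j=\Pr[h_jv_j<0]$ satisfy*

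$$
\pi_j\le\tfrac12,\qquad \sum_{j\in J}|v_j|\pi_j\le\zeta\,(p(J)+m').
$$

*The committee need not know $p(J)$. Its total number of queries is*

$$
O\Big(\frac{k}{\zeta\sqrt{m'}}+\frac{k}{\zeta^2g(m')}\Big). \tag{6}
$$

*Proof.* Write $p=p(J)$. The claim on errors is trivial if $p=0$. Every learner uses amplification of the cells in $J$, with $L=L(m')$ and gain $\lambda$. Ties are broken by fair coins.

*Sampling learners.* Each of $b=\lceil3K/(\zeta^2m'L^2)\rceil$ learners measures one amplified example. The committee takes the majority of the labels observed in each cell, so $\pi_j\le1/2$.

The label sum in cell $j$, divided by $\lambda b$, has mean $v_j$ and variance at most $p_j/(\lambda b)$. A wrong vote requires a deviation of at least $|v_j|$. By Markov's inequality, Cauchy–Schwarz and (2),

$$
\sum_j|v_j|\pi_j\le\sqrt{\frac{Kp}{\lambda b}}\le\zeta\sqrt{p^2m'L^2+pm'}\le\zeta(p+m').
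$$

The cost is $O(k/(\zeta^2m'L))$. This satisfies (6) whenever $D=O(k/\sqrt{m'})$.

*Phase learners.* For larger $D$ we use the phase encoding of [20, 12, 13], but retain only signs. Fix an integer $T\ge2$. Give each cell a register in uniform superposition over $\mathcal U=\{-T+\frac12,\dots,T-\frac12\}$. Put $\theta_j=\lambda v_j$, so that $\sum_J|\theta_j|\le1$.

Prepare the amplified example. If it lies in cell $j\in J$ and has label $y$, rotate an ancilla so that its $|0\rangle$ amplitude is $yu_j/T$. Otherwise make that amplitude zero. Then undo the preparation. These $2L$ queries implement the block

$$
A|u\rangle=T^{-1}\sum_{j\in J}\theta_ju_j\,|u\rangle.
$$

Suppose first that we apply $e^{\mathrm iTA}$ exactly. The registers remain in a product state. Measure each in the basis $(2T)^{-1/2}\sum_ue^{\mathrm iu\omega}|u\rangle$, $\omega\in(\pi/T)\mathcal U$, and vote $\operatorname{sign}\omega$. For $\theta=|\theta_j|>0$, summing a geometric series shows that the error probability is $\cos^2(T\theta)F(\theta)$, where

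$$
F(\theta)=\sum_{\omega>0}\frac1{4T^2\sin^2((\theta+\omega)/2)}.
$$

Symmetry gives $F(0)=1/2$. By convexity of $\csc^2$, this midpoint sum is bounded by the corresponding integral:

$$
F(\theta)\le\frac1{\pi T\sin\theta}\le\frac1{2x},\qquad x=T\theta.
$$

Since $F$ is convex and $F(2/T)\le1/4$, we also have $F(\theta)\le1/2-x/8$ for $x\le2$.

*Simulation error.* Now apply $\chi(A)$ instead, and vote randomly if the ancillas are not zero. Let $r(z)=\chi(z)-e^{\mathrm iTz}$. Markov's polynomial inequality gives $\|r''\|_\infty=O((T+\log(1/\delta))^4)$. A difference quotient with step $\sqrt\delta$ gives $\|r'\|_\infty\le\sqrt\delta(2+\|r''\|_\infty)$. For $\delta$ a sufficiently small constant times $T^{-10}$, it follows that

$$
\|r'\|_\infty+T\|r\|_\infty\le1/(4T).
$$

The learner uses at most $C_1LT$ queries, for an absolute constant $C_1\ge1$.

Its mean vote is $\langle\psi|\chi(A)^\dagger\Xi_j\chi(A)|\psi\rangle$, where $\psi$ is the uniform state and $\Xi_j$ is the sign observable. Both this mean and the ideal mean vanish at $\theta_j=0$. Their derivatives in $\theta_j$ differ by at most $2(\|r'\|_\infty+T\|r\|_\infty)$. The error probability therefore changes by at most $\theta/(4T)$. The actual error probability $\rho$ satisfies

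$$
\rho\le\tfrac12-\tfrac{x}{16}\quad(x\le2),\qquad \rho\le\tfrac3{4x}\quad(x\ge2).
$$

*Majority voting.* The majority of $b\ge2$ such learners has $\pi_j\le\min\{\frac12,(4\rho(1-\rho))^{b/2}\}$. Thus $x\pi_j\le x\exp(-bx^2/128)$ for $x\le2$, and $x\pi_j\le3(15/16)^{b/2-1}$ for $x\ge2$. Both bounds are $O(b^{-1/2})$, so

$$
\sum_j|v_j|\pi_j=O\Big(\frac{K(p+L^{-2})}{T\sqrt b}\Big).
$$

Use phase learners when $D\ge2C_1K/\sqrt{m'}$, and sampling learners otherwise. In the former case $L^{-2}\le9m'$. Take

$$
T=\min\{\lfloor D/(C_1L)\rfloor,\lceil2K/\zeta\rceil\},\qquad b=\lceil C_2K^2/(\zeta T)^2\rceil,
$$

with $C_2$ a sufficiently large constant. The required error bound follows. The cost is $O(kL/\zeta+k^2L^2/(\zeta^2D))$, which satisfies (6). ∎

**Proof of the risk bound in Theorem 1(a).** Put $\varepsilon_i=t_im_i=2^{(1+\alpha)i}\varepsilon$ and $\Phi_i=t_i\,\mathbb E[p(J_i)+m_i]$.

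Condition on the data and on the earlier stages. A cell with $v_j\ne0$ survives stage $i$ only if some committee errs on it, which has probability at most $R_i\pi_j$. Lemma 4 therefore gives $\mathbb EW(J_{i-1})\le2^{-\alpha-4}\Phi_i$. By (3), for $i\ge1$,

$$
\frac{\Phi_{i-1}}{\varepsilon_{i-1}}\le O(1)+\frac12\,\frac{\Phi_i}{\varepsilon_i}.
$$

Since $1/2<t_I\le1$, induction gives $\Phi_i=O(\varepsilon_i)$ for all $i$.

A cell receives a label with $h_jv_j<0$ at stage $i$ with conditional probability $\pi_j^{R_i}\le2^{1-R_i}\pi_j$. The expected $W$-weight of these cells is at most $2^{1-R_i}\Phi_i=O(2^{-i}\varepsilon)$. Summing over $i$ and applying (4) gives risk $O(\varepsilon)$. ∎

### 3.2 Complexity Analysis

Clustering costs $O(k/(\varepsilon L(\varepsilon)))=O(k/\sqrt\varepsilon+k/(\varepsilon D))$ queries. This is $O(Q^\star(D))$, because $k/\varepsilon\le n$ and $G(D)\le2D$.

By (6) and the monotonicity of $g$, stage $i$ costs

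$$
O\Big(R_i^3\,2^{-i}\Big[\frac{k}{\gamma t\sqrt m}+\frac{k}{\gamma^2t^2g(m)}\Big]\Big)=O\big(R_i^3\,2^{-i}Q^\star(D)\big).
$$

The series $\sum_iR_i^32^{-i}$ converges, which completes the proof of Theorem 1(a).

Identifying the cell of an example takes at most $K$ distance evaluations. The trained classifier is classical, and prediction needs no queries to the training set.

## 4 Lower-Bound Evaluation and Discussion

### 4.1 Data and Methods

We use Assouad's method [21]. Take a largest $2t$-separated set and two points at distance at least 4. One of the two, called $x_0$, is at distance at least 2 from at least half of the set. Call those points $x_1,\dots,x_{k'}$, so that $k'=\Theta(k)$. Put

$$
q=\frac{m}{4k'},\qquad a=\gamma t,\qquad\text{so that}\quad qa^2=\Theta(1/n).
$$

Give each $x_j$, $j\ge1$, mass $q$, and give $x_0$ the remaining mass. For $\sigma\in\{\pm1\}^{k'}$, set $f(x_j)=\sigma_jt$ and $f(x_0)=1$. These values extend to a 1-Lipschitz function into $[-1,1]$, and the margin condition holds.

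Let $P_\sigma$ be the law of an example after random noise, and let $\sigma^j$ be $\sigma$ with its $j$th sign reversed. Let $\mathrm{TV}_j$ be the total variation distance between the algorithm's output laws under $\sigma$ and $\sigma^j$, averaged over uniform $\sigma$.

The algorithm mislabels $x_j$ with probability at least $(1-\mathrm{TV}_j)/2$, and each such error costs $qt$. Its risk is therefore at least $\varepsilon/16$ whenever

$$
\frac1{k'}\sum_j\mathrm{TV}_j\le\frac12. \tag{7}
$$

### 4.2 Information Available to a Base Learner

In this subsection only, $k'$, $q$ and $a$ are arbitrary, subject to $k'q\le1/2$ and $0<a\le1$. Let $\Sigma_1,\dots,\Sigma_{k'}$ be disjoint subsets of a finite alphabet. Call $P,P'$ *$(j,a)$-neighbours* if

- $0<P(\Sigma_j)=P'(\Sigma_j)\le q$, and
- $\sqrt{P'}=\ell\sqrt P$, where $|\log\ell|\le a$ and $\ell=1$ outside $\Sigma_j$.

Let $\mathcal C(P)$ denote the outcome law of a circuit $\mathcal C$ on a table of independent samples from $P$.

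**Lemma 5 (Information bound).** *For every $D$-query circuit $\mathcal C$, there are numbers $X_j(P)\ge0$ such that every $P$ satisfies*

$$
\sum_jX_j(P)=O\big(\min\{D^2k'q,\ D\sqrt{k'q}\}+D^2q\big),
$$

*and all $(j,a)$-neighbours satisfy*

$$
H^2(\mathcal C(P),\mathcal C(P'))\le a^2\big(X_j(P)+X_j(P')\big).
$$

The known bound for a single pair of distributions [22] yields the total $O(D^2k'q)$. For large $D$, Lemma 5 improves this by a factor of $k'$. The proof uses the purified-table viewpoint of Zhandry [23] and Hamoudi and Magniez [24].

*Proof.* **Step 1: Purification.** Put each of the $M$ table entries in the state $|\phi\rangle=\sum_z\sqrt{P(z)}|z\rangle$. For a fixed address and a fixed Hadamard-basis state of the answer register, a query acts on one entry as a diagonal sign matrix $S$. Other gates do not act on the table.

Let $\Psi_\tau$ be the joint state just before query $\tau+1$, and let $\Psi_D$ be the final state. Primes denote the corresponding objects for $P'$. The final measurement does not act on the table. Hence, for every table unitary $U$, Cauchy–Schwarz gives

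$$
H^2(\mathcal C(P),\mathcal C(P'))\le1-|\langle\Psi_D'|U\Psi_D\rangle|\le\tfrac12\|\Psi_D'-U\Psi_D\|^2. \tag{8}
$$

Set $X_j(P)=0$ unless $0<P(\Sigma_j)\le q$. Sums below run over the remaining indices. Fix one such $j$, and omit it from the notation where possible.

Let $\Pi$ project onto $\Sigma_j$, and put $\bar\Pi=1-\Pi$. Write $|\phi\rangle=s|e\rangle+\bar s|g\rangle$, where $e,g$ are unit vectors in the ranges of $\Pi,\bar\Pi$, $s=\sqrt{P(\Sigma_j)}$ and $\bar s=\sqrt{1-s^2}$. The rotation

$$
V=1+(\bar s-1)(|e\rangle\langle e|+|g\rangle\langle g|)+s(|e\rangle\langle g|-|g\rangle\langle e|)
$$

maps $g$ to $\phi$. A neighbour has the same $s$ and $g$, and has $e'=\ell e$, so $\|e-e'\|\le2a$. Define $\tilde\Psi_\tau=(V^\dagger)^{\otimes M}\Psi_\tau$ and $\tilde S=V^\dagger SV$. Then

$$
\tilde\Psi_0=\tilde\Psi_0',\qquad \|\tilde S-S\|=O(\sqrt q),\qquad \|\tilde S'-\tilde S\|=O(a\sqrt q). \tag{9}
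$$

Telescoping over queries shows that $X_j=O(D^2q)$ is an admissible choice. This proves the lemma if $D\sqrt{k'q}\le1$. It remains to give a choice with total $O(D\sqrt{k'q}+D^2q)$.

**Step 2: Counting disturbed entries.** The projector $V\Pi V^\dagger$ annihilates $\phi$. It equals $\Pi+E$, where

$$
E=|g\rangle\langle g|-|\phi\rangle\langle\phi|,\qquad \|E\|\le\sqrt q,\qquad \|\bar\Pi E\bar\Pi\|\le q.
$$

Let $\mathcal N_j$ be the sum of this projector over all entries. A hat indicates that an operator acts on the currently addressed entry. Put

$$
\nu_{j\tau}=\|\mathcal N_j\Psi_\tau\|,\qquad u_{j\tau}=\|\hat\Pi_j\Psi_\tau\|+\sqrt q.
$$

Then $\nu_{j0}=0$. Since the sets $\Sigma_j$ are disjoint, $\sum_ju_{j\tau}^2\le4$.

Let $\mathcal N^-$ be the same sum with the addressed entry omitted, and put $Y=2\mathcal N^-+1$. Then

$$
\mathcal N^2=(\mathcal N^-)^2+\hat\Pi Y+\hat EY.
$$

A query commutes with $\mathcal N^-$ and $\hat\Pi$, so only the last term can change in expectation. Decompose $E=E\Pi+\Pi E\bar\Pi+\bar\Pi E\bar\Pi$, and note that $Y$ commutes with operators on the addressed entry. Both before and after the query, this gives

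$$
|\langle\hat EY\rangle|\le(2\sqrt q\,\|\hat\Pi\Psi_\tau\|+q)\|Y\Psi_\tau\|\le2\sqrt q\,u_\tau(2\nu_\tau+1).
$$

Thus $\nu_{\tau+1}^2\le\nu_\tau^2+4\sqrt q\,u_\tau(2\nu_\tau+1)$. Put $F=\max_\tau\sum_j\nu_{j\tau}^2$. Summation and Cauchy–Schwarz give $F\le D(16\sqrt{qF}+8\sqrt{k'q})$, whence

$$
F\le256D^2q+16D\sqrt{k'q}. \tag{10}
$$

**Step 3: A damped likelihood ratio.** In the rotated frame, $\mathcal N$ is the diagonal count $r(z)=\#\{i:z_i\in\Sigma_j\}$. Define the diagonal operator

$$
\Gamma(z)=\exp(-a^2r(z)^2)\prod_i\ell(z_i).
$$

It fixes $\tilde\Psi_0$ and satisfies $0<\Gamma\le\exp(1/4)$. Considering $ar\le1$ and $ar>1$ separately gives $|\Gamma-1|\le3ar$.

Fix the address, the sign matrix $S$, and a basis state of the other entries. Suppose that $r$ of those entries lie in $\Sigma_j$. On the addressed entry,

$$
\Gamma=\Gamma_0(\bar\Pi+\rho\,\ell\,\Pi),\qquad \rho=\exp(-a^2(2r+1)),\qquad \Gamma_0\le\exp(ar-a^2r^2).
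$$

The quantity $\Gamma_0(1-\rho)$ is both $O(a^2(r+1))$ and $O(a)$. In particular, $\|\Gamma-\Gamma_0\|=O(a)$. By (9), the operator

$$
\Omega=\tilde S'\Gamma-\Gamma\tilde S=(\tilde S'-\tilde S)\Gamma+[\tilde S-S,\Gamma-\Gamma_0]
$$

has norm $O(a\sqrt q)$.

We need sharper bounds on $\Omega\bar\Pi$. Put $B=\bar\Pi+(\bar s-1)|g\rangle\langle g|$. Multiplication gives

$$
\bar\Pi\tilde S\bar\Pi=BSB+s^2\langle e|S|e\rangle\,|g\rangle\langle g|,
$$

$$
\Pi\tilde S\bar\Pi=s\big(S+(\bar s-1)\langle e|S|e\rangle\big)|e\rangle\langle g|-s|e\rangle\langle g|SB.
$$

Let $\kappa=\langle e'|S|e'\rangle-\langle e|S|e\rangle=O(a)$. Since $\ell$ commutes with $S$ and $e'=\ell e$,

$$
\bar\Pi\Omega\bar\Pi=\Gamma_0s^2\kappa\,|g\rangle\langle g|,
$$

$$
\Pi\Omega\bar\Pi=\Gamma_0s(\bar s-1)\kappa\,|e'\rangle\langle g|+\Gamma_0(1-\rho)\,\ell\,\Pi\tilde S\bar\Pi.
$$

The two terms containing $\kappa$ have norm $O(aq)$. The last term maps into the range of $\Pi$ and has norm $O(a^2\sqrt q(r+1))$.

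Now take the direct sum over everything that was fixed, and use $\|\hat\Pi\tilde\Psi_\tau\|\le u_\tau$. We obtain $\Omega\tilde\Psi_\tau=\xi_1+\xi_2$, where

$$
\|\xi_1\|=O(a\sqrt q\,u_\tau),\qquad \xi_2=\hat\Pi\xi_2,\qquad \|\xi_2\|=O(a^2\sqrt q\,(\nu_\tau+1)). \tag{11}
$$

**Step 4: Accumulating the error.** Put $\delta_\tau=\tilde\Psi'_\tau-\Gamma\tilde\Psi_\tau$, so that $\delta_0=0$. Immediately after the next query, this difference is

$$
\delta^+=\tilde O'\delta_\tau+\xi_1+\xi_2,
$$

where $\tilde O'$ is the rotated query unitary for $P'$. The other gates commute with $\Gamma$, so $\|\delta^+\|=\|\delta_{\tau+1}\|$. An unrotated query preserves $\|\hat\Pi\Psi\|$, so $\|\hat\Pi\delta^+\|\le u'_\tau+2u_\tau$. Expanding $\|\delta_\tau\|^2=\|\delta^+-\xi_1-\xi_2\|^2$ now gives

$$
\|\delta_{\tau+1}\|^2\le\|\delta_\tau\|^2+2\|\delta_{\tau+1}\|\,\|\xi_1\|+2(u'_\tau+2u_\tau)\|\xi_2\|.
$$

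Sum over $\tau$, apply (11), and solve the resulting quadratic inequality:

$$
\max_\tau\|\delta_\tau\|^2=O(a^2)\sum_{\tau<D}\big(Dq\,u_\tau^2+\sqrt q\,(u_\tau+u'_\tau)(\nu_\tau+1)\big).
$$

We also have $\|\tilde\Psi_D'-\tilde\Psi_D\|\le\|\delta_D\|+3a\nu_D$. By (8) and the inequality $2\sqrt q\,u\nu\le Dqu^2+\nu^2/D$, we may take

$$
X_j(P)=C_3\Big[\nu_{jD}^2+\sum_{\tau<D}\big(Dq\,u_{j\tau}^2+\sqrt q\,u_{j\tau}+\nu_{j\tau}^2/D\big)\Big]
$$

for an absolute constant $C_3$. These numbers sum to at most $C_3(2F+4D^2q+2D\sqrt{k'q})$. Inequality (10) completes the proof. ∎

To handle adaptively chosen learners, we use a variant of the Hellinger chain rule of Jayram [25].

**Lemma 6 (Adaptive composition).** *Let $\mathsf P,\mathsf P'$ be laws of a finite sequence of outcomes. For a prefix $o$, let $H_o$ be the Hellinger distance between the conditional laws of the next outcome. Then*

$$
H^2(\mathsf P,\mathsf P')\le10\sum_o\min\{\mathsf P(o),\mathsf P'(o)\}\,H_o^2.
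$$

*Proof.* Stop when the likelihood ratio first leaves $[1/4,4]$, and let $H_*$ be the distance between the stopped laws. By telescoping, $H_*^2$ is the sum of $\sqrt{\mathsf P(o)\mathsf P'(o)}H_o^2$ over unstopped prefixes. Each weight is at most $2\min\{\mathsf P(o),\mathsf P'(o)\}$.

Where the ratio has left the interval, $\sqrt{\mathsf P\mathsf P'}\le2(\sqrt{\mathsf P}-\sqrt{\mathsf P'})^2$. Continuing from these prefixes therefore increases the squared distance by at most $4H_*^2$. ∎

### 4.3 Results

Return to the instances of Section 4.1, with $\Sigma_j=\{(x_j,+1),(x_j,-1)\}$. In each case we verify (7). The adversary is used only in the second case.

**Too few examples.** We have $H^2(P_\sigma,P_{\sigma^j})=q(1-\sqrt{1-a^2})\le qa^2$. Hence (7) holds whenever $Nqa^2\le1/8$, and in particular when $N\le cn$.

**Too much corruption.** The adversary reverses each label at $x_j$ that equals $\sigma_j$ with probability $a/(1+a)$. The resulting data law does not depend on $\sigma$. The expected number of changes is $N\gamma\varepsilon/8$. If $\eta\ge\gamma\varepsilon$, the budget is exceeded with probability at most $1/8$, and in that event the adversary does nothing. Thus $\mathrm{TV}_j\le1/4$.

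**Too few queries.** The laws $P_\sigma$ and $P_{\sigma^j}$ are $(j,2a)$-neighbours. Apply Lemma 5 to the entire algorithm, with $D=Q$. The squared Hellinger distance, averaged over $j$ and $\sigma$, is

$$
O\big(a^2Q\sqrt m/k+a^2Q^2m/k^2\big).
$$

For $Q\le c\sqrt{kn}=ck/(a\sqrt m)$, this is $O(c+c^2)$. Taking $c$ small completes the proof of Theorem 1(b).

**Shallow base learners.** By the first case, we may assume that $Nqa^2>1/8$. Couple all the training sets as follows. Draw common features and common labels at $x_0$. For each occurrence of $x_j$, $j\ge1$, draw two candidate labels with means $a$ and $-a$, and let $\sigma_j$ select between them.

Call $j$ *regular* if, in both halves, the frequency of $x_j$ lies in $[q/2,2q]$ and both candidate label averages have absolute value at most $25a$. Chebyshev's inequality and $a\le1/50$ give

$$
\Pr[j\text{ is not regular}]\le2\cdot64a^2+4\cdot\frac{32}{24^2}<\frac13.
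$$

If $j$ is regular, the empirical distributions for $\sigma$ and $\sigma^j$ are $(j,50a)$-neighbours with mass bound $2q$. This holds for each half and for the whole set.

Condition on the coupled data. Each bag is then a fresh table of independent samples from an empirical distribution. Let $\mathsf P_\sigma$ be the law of the ensemble's transcript. After prefix $o$, let the next learner make $D_o\le D$ queries, and let $X_j^o(\sigma)$ be its numbers from Lemma 5. They satisfy $\sum_jX_j^o(\sigma)=O(D_o\,mG(D))$. For regular $j$, Lemma 6 gives

$$
H^2(\mathsf P_\sigma,\mathsf P_{\sigma^j})=O(a^2)\sum_o\big[\mathsf P_\sigma(o)X^o_j(\sigma)+\mathsf P_{\sigma^j}(o)X_j^o(\sigma^j)\big].
$$

The two terms have the same average over $\sigma$. Moreover, $\sum_o\mathsf P_\sigma(o)D_o\le Q$. Consequently,

$$
\frac1{k'}\sum_{j\text{ regular}}\mathbb E_\sigma H^2(\mathsf P_\sigma,\mathsf P_{\sigma^j})=O\Big(\frac{a^2m\,QG(D)}k\Big)=O\Big(\frac{QG(D)}n\Big).
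$$

If $Q\le cn/G(D)$, the left side of (7) is at most $1/3+O(\sqrt c)$. This proves Theorem 1(c).

**Classical and nonadaptive algorithms.** A classical algorithm sees at most $Q$ independent examples, so the first case applies with $Q$ in place of $N$.

For a nonadaptive quantum algorithm, purify the table as in Lemma 5. Let $R$ be the real plane rotation taking $\phi$ to $\phi'$, so that $\|R-1\|^2\le2qa^2$. The overlap $\langle\Psi'|R^{\otimes N}\Psi\rangle$ is a convex combination of products $\prod_i\langle S_i\phi'|RS_i\phi\rangle$, in which at most $Q$ sign matrices differ from the identity.

Each nontrivial factor is the inner product of real unit vectors at distance at most $2\|R-1\|$, and so is at least $1-4qa^2$. By (8), $H^2\le4Qqa^2=O(Q/n)$. This proves Theorem 1(d). ∎

### 4.4 Comparison with Earlier Methods under Noise

QBB gives each of its $B$ learners $M$ copies of a uniform superposition over the data [5]. These copies can be prepared in one layer of $BM$ queries. Theorem 1(d) therefore requires $BM=\Omega(n)$, however the copies are processed.

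Given the clusters, one could instead estimate every $v_j$ to accuracy $\gamma\varepsilon/k$ using [12]. This takes $\widetilde O(k/(\gamma\varepsilon))=\widetilde O(\sqrt{kn/m})$ queries in long circuits. For $\alpha=0$ and unlimited depth, it matches our count up to logarithms. For $\alpha>0$, our count is smaller by the polynomial factor $m^{-1/2}$.

**Table 1.** Queries needed for excess risk of order $\varepsilon$.

| Method | Queries |
|---|---|
| Optimal classical algorithm | $\Theta(n)$ |
| QBB [5] | $\Omega(n)$ |
| Direct use of [12] | $\widetilde O(\sqrt{kn/m})$ |
| Optimal bagging, $1\le D\le m^{-1/2}$ | $\Theta(n/D)$ |
| Optimal bagging, $m^{-1/2}\le D\le km^{-1/2}$ | $\Theta(n\sqrt m)$ |
| Optimal bagging, $km^{-1/2}\le D\le\sqrt{kn}$ | $\Theta(kn/D)$ |
| Optimal bagging, $D\ge\sqrt{kn}$ | $\Theta(\sqrt{kn})$ |
| Optimal unrestricted quantum algorithm | $\Theta(\sqrt{kn})$ |

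Algorithm 1 attains each of the last five rows. At full depth, it reduces the cost of random label noise from $\gamma^{-2}$ to $\gamma^{-1}$. In the second bagging regime, increasing the depth by a factor of $k$ improves the cost by only a constant factor. This plateau is absent from the single-amplitude tradeoff [14–16].

## 5 Conclusion

Quantum bagging over label-independent clusters attains the minimax risk (1) among all quantum query algorithms, including supervised ones. When each base learner is limited to $D$ queries, the optimal total cost is $\Theta(\sqrt{kn}+n/G(D))$. Quantum access reduces the number of queries, while the required training-set size and the tolerable adversarial corruption keep their classical orders.

**Future direction.** Theorem 1(c) assumes that each learner receives a fresh bag. We have not proved it for shallow circuits that share one fixed table, the hybrid setting studied in [26]. Parts (b) and (d) have no such restriction. Regression, adaptation to unknown parameters and noisy gates also remain to be treated.

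## References

1. L. Breiman. Bagging predictors. *Machine Learning* 24, 1996.
2. M. Schuld, F. Petruccione. Quantum ensembles of quantum classifiers. *Scientific Reports* 8, 2018.
3. A. Macaluso, L. Clissa, S. Lodi, C. Sartori. Quantum ensemble for classification. arXiv:2007.01028.
4. E. Tolotti, E. Zardini, E. Blanzieri, D. Pastorello. Ensembles of quantum classifiers. arXiv:2311.09750.
5. N. Rathi, S. Kumar. A quantum bagging algorithm with unsupervised base learners for label corrupted datasets. arXiv:2509.07040.
6. J.-Y. Audibert, A. Tsybakov. Fast learning rates for plug-in classifiers. *Annals of Statistics* 35, 2007.
7. H. Reeve, A. Kabán. Classification with unknown class-conditional label noise on non-compact feature spaces. arXiv:1902.05627.
8. L. Györfi, R. Weiss. Universal consistency and rates of convergence of multiclass prototype algorithms in metric spaces. *JMLR* 22, 2021.
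9. S. Arunachalam, R. de Wolf. Optimal quantum sample complexity of learning algorithms. *JMLR* 19, 2018.
10. N. Isogai, S. Yoshida, M. Murao. Advantage of sample complexity in quantum PAC learning requires inverse access to state-preparation unitaries. arXiv:2609.38403.
11. W. Salmon, S. Strelchuk, T. Gur. Provable advantage in quantum PAC learning. arXiv:2309.10887.
12. J. van Apeldoorn. Quantum probability oracles & multidimensional amplitude estimation. TQC 2021.
13. A. Cornelissen, Y. Hamoudi, S. Jerbi. Near-optimal quantum algorithms for multivariate mean estimation. arXiv:2111.09787.
14. T. Giurgica-Tiron, I. Kerenidis, F. Labib, A. Prakash, W. Zeng. Low depth algorithms for quantum amplitude estimation. arXiv:2012.03348.
15. D.-L. Vu, B. Cheng, P. Rebentrost. Low depth amplitude estimation without really trying. arXiv:2410.01173.
16. J. Erle, B. Koczor. Optimal and practical amplitude estimation at any depth. arXiv:2608.24434.
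17. T. Yoder, G. H. Low, I. Chuang. Fixed-point quantum search with an optimal number of queries. *Physical Review Letters* 113, 2014.
18. A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. STOC 2019; arXiv:1806.01838.
19. A. Locatelli, A. Carpentier, S. Kpotufe. Adaptivity to noise parameters in nonparametric active learning. COLT 2017.
20. S. Jordan. Fast quantum algorithm for numerical gradient estimation. *Physical Review Letters* 95, 2005.
21. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
22. M. Beckmann, C. Majenz. Quantum oracle distribution switching and applications to Falcon and ring signatures. arXiv:2602.16268.
23. M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
24. Y. Hamoudi, F. Magniez. Quantum time–space tradeoff for finding multiple collision pairs. *ACM Transactions on Computation Theory* 15, 2023.
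25. T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. RANDOM 2009.
26. A. Ambainis, A. Gilyén, M. Kokainis. Tight bounds for hybrid quantum-classical query algorithms. arXiv:2610.06803.
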